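# Minimax optimality and efficiency of the Baum–Welch algorithm in high-dimensional hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Baum–Welch algorithm is the standard method for fitting hidden Markov models. In growing dimension, its finite-sample guarantees have been verified for two symmetric, well-separated states, and they lose logarithmic factors. We analyze the algorithm for Gaussian emissions with any fixed number of states, possibly sparse means, and an unknown transition matrix whose switching probabilities have order $\delta$. The means need only be separated by an arbitrary constant multiple of $\sqrt\delta$, and $\delta$ may tend to zero. From a neighborhood whose size does not depend on the dimension, the iterates reach the minimax rate geometrically fast, without sample splitting. Without sparsity they are also asymptotically efficient, and a valid starting value can be computed in polynomial time.

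## 1 Introduction

Let $Z_1,\dots,Z_n$ be an unobserved Markov chain on $\{1,\dots,K\}$ with transition matrix $A$. In the Gaussian hidden Markov model we observe

$$Y_t=\mu_{Z_t}+\epsilon_t,\qquad t=1,\dots,n,\tag{1}$$

where $\mu_1,\dots,\mu_K\in\mathbb R^p$ and the errors $\epsilon_t\sim N(0,I_p)$ are independent of each other and of the chain. The goal is to estimate $\theta=(\mu_1,\dots,\mu_K,A)$ from one trajectory. We let $p$ grow with $n$, and exceed it when the means are sparse. We also let the chain stay in each state for a long time, of order $1/\delta$. A single observation may then say almost nothing about its state, although a whole sojourn is informative.

Model (1) is usually fitted by the algorithm of Baum et al. (1970), an instance of the EM algorithm (Dempster et al., 1977). For a fixed model, the maximum likelihood estimator is consistent and asymptotically normal (Leroux, 1992; Bickel et al., 1998), and the local speed of EM is governed by the fraction of missing information. These results do not say how long the trajectory or how good the starting value must be when $p$ is large or $\delta$ is small.

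For independent observations, Balakrishnan et al. (2017) obtained finite-sample bounds by combining contraction of the population EM map with concentration of the sample map. Wang et al. (2015) added a truncation step for sparse parameters. Cai et al. (2019) and Wang et al. (2023) avoided sample splitting in sparse two-component mixtures by proving concentration uniformly over the basin that contains the iterates, a scheme that we also use. In these works, contraction for mixtures is established when the signal-to-noise ratio exceeds a large constant. Some restriction on the starting value is unavoidable, since bad local maxima appear with three components (Jin et al., 2016).

Less is known under dependence. The closest work is Yang et al. (2017). They gave general sufficient conditions for the Baum–Welch algorithm and verified them for a symmetric two-state chain with means $\pm\mu$ and a large signal-to-noise ratio. Their bound contains powers of $\log n$ and deteriorates as mixing slows. For the same two-state model, Zhang and Weinberger (2022) and Karagulyan and Ndaoud (2024) showed that slow mixing in fact helps: the rate $\sqrt{p/n}$ is attainable once $\|\mu\|\gtrsim\sqrt\delta$. Their spectral estimators rely on the symmetry. As far as we know, it has remained open whether the Baum–Welch algorithm is optimal for general means and transitions, and whether it gains from slow mixing.

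We answer both questions, with three results. The first is linear convergence to the minimax rate $\sqrt{s\log(ep/s)/n}$ for $s$-sparse means and any fixed $K$. The constants depend neither on the dimension nor on the mixing time. The separation may be any fixed positive multiple of $\sqrt\delta$, and this order cannot be reduced. No rank condition is placed on the means or on $A$.

The second result is efficiency. When $p=o(n\delta)$, the error of the ordinary Baum–Welch iterate equals the inverse Fisher information times the score, up to a term of smaller order.

The third result is a polynomial-time starting value for the non-sparse model, which makes the first two guarantees unconditional there.

The main difficulty is that every posterior probability depends on the whole trajectory, with a memory of length $1/\delta$. We avoid bounding these probabilities as functions of the parameter. The E-step is the gradient of a convex function, so it is enough to control the *values* of that function on a net. This is a quantitative form of the classical convexity lemma (Rockafellar, 1970, Theorem 25.7; Pollard, 1991). Jensen's inequality then reduces each value to an additive functional of the true chain.

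Section 2 describes the algorithm, Section 3 gives its theory, and Section 4 treats initialization. Section 5 discusses limitations. All proofs are in the Supplement.

## 2 Estimation

We use the usual algorithm with the law of $Z_1$ held uniform. The true initial law may be arbitrary. To allow for sparsity, we maximize the Q-function over means with at most $s$ nonzero entries, which gives the truncation step of Wang et al. (2015). Let $\mathcal H_s$ keep the $s$ entries of largest absolute value and set the others to zero.

**Algorithm 1.** Given $\theta^{(0)}$ and $1\le s\le p$, repeat the following for $i=0,1,\dots$

* *E-step.* Use the forward–backward recursions under $\theta^{(i)}$ to compute $\pi_{t,k}=P(Z_t=k\mid Y)$ and $\pi_{t,kl}=P(Z_t=k,Z_{t+1}=l\mid Y)$, where $Y=(Y_1,\dots,Y_n)$.
* *M-step.* Set
$$\mu_k^{(i+1)}=\mathcal H_s\Big(\frac{\sum_{t\le n}\pi_{t,k}Y_t}{\sum_{t\le n}\pi_{t,k}}\Big),\qquad A^{(i+1)}_{kl}=\frac{\sum_{t<n}\pi_{t,kl}}{\sum_{t<n}\pi_{t,k}}.$$

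For $s=p$ this is the ordinary Baum–Welch algorithm. Every iteration uses the entire trajectory, and $\delta$ is not an input.

## 3 Theory

### 3.1 Preliminary

Let $\theta^*$ be the true parameter and $\pi$ the stationary law of $A^*$. The scale $\delta\in(0,1]$ and a constant $c_0\in(0,1)$ are specified in Section 3.2. The letters $c,C$ denote positive constants that depend only on $(K,c_0)$ and may change from line to line. We write $\|\cdot\|$ for the Euclidean or operator norm. For a confidence parameter $\tau\ge1$, put

$$m=n\delta,\qquad \sigma^2=\frac{s\log(ep/s)+\tau}{m}.$$

Thus $m$ is the order of the number of state changes. Our loss is

$$d(\theta,\theta^*)^2=\delta^{-1}\sum_k\|\mu_k-\mu_k^*\|^2+\sum_{k\ne l}(A_{kl}/A^*_{kl}-1)^2 .$$

We use the local coordinates $h=(u,a)$, where

$$u_k=\frac{\mu_k-\mu_k^*}{\sqrt\delta},\qquad a_{kl}=\log\frac{A_{kl}}{A^*_{kl}}-\log\frac{A_{kk}}{A^*_{kk}}\quad(k\neq l).$$

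Let $\Phi$ be one untruncated Baum–Welch step in these coordinates. For $T\subset\{1,\dots,p\}$, let $P_T$ set the entries of each $u_k$ outside $T$ to zero and leave all other coordinates unchanged.

The complete-data score at $h=0$ is $S=(R,M)$, where

$$R_k=\sqrt\delta\sum_{t\le n}1\{Z_t=k\}(Y_t-\mu_k^*),\qquad M_{kl}=\sum_{t<n}1\{Z_t=k\}\big(1\{Z_{t+1}=l\}-A^*_{kl}\big)\quad(k\ne l).$$

Expectations without a subscript refer to the stationary chain under $\theta^*$. The observed score, and the normalized complete and observed information matrices, are

$$\bar S=E[S\mid Y],\qquad J=\operatorname{Cov}(S)/m,\qquad \mathcal I=\operatorname{Cov}(\bar S)/m .$$

Finally, $\|h\|_J^2=h^TJh$.

### 3.2 Main results

We work under four conditions. In them, $C_0$ is a sufficiently large constant and $r_0$ a sufficiently small one, both depending only on $(K,c_0)$.

* **(C1)** $c_0\delta\le A^*_{kl}\le\delta$ for $k\ne l$, and $A^*_{kk}\ge c_0$.
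* **(C2)** $\|\mu^*_k-\mu^*_l\|^2\ge c_0\delta$ for $k\neq l$.
* **(C3)** Each $\mu_k^*$ has at most $s^*\ge1$ nonzero entries, $s\ge\min(p,C_0s^*)$, and $n\delta\ge C_0\{s\log(ep/s)+\tau\}$.
* **(C4)** Each $\mu_k^{(0)}$ has at most $s$ nonzero entries, and $d(\theta^{(0)},\theta^*)\le r_0$.

Condition (C1) says that the switching probabilities have a common order. The case $\delta=1$ covers all matrices with entries at least $c_0$. Balancing the flows into and out of state $k$ gives $\pi_k(K-1)\delta\ge(1-\pi_k)c_0\delta$, so $\pi_k\ge c_0/K$. In (C2), the constant $c_0$ may be as small as we like, and the means need no upper bound. Condition (C3) keeps the statistical error below the smallest permitted separation. It imposes no sparsity when $s=p$. The starting value in (C4) may depend on the data.

Two lemmas describe a single iteration. The first bounds the fraction of missing information away from one, uniformly in $p$ and $\delta$.

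**Lemma 1.** *Assume (C1), (C2) and $m\ge4$. There is $\gamma=\gamma(K,c_0)\in(0,1)$ such that $\gamma I\preceq\mathcal I\preceq J\preceq I$. In particular,*
$$\|(I-J^{-1}\mathcal I)h\|_J\le(1-\gamma)\|h\|_J .$$

The second shows that the sample iteration is uniformly close to an affine map.

**Lemma 2.** *Assume (C1). For each $\varepsilon\in(0,1)$ there is $r_\varepsilon>0$, depending only on $(K,c_0,\varepsilon)$, with the following property. If $\sigma\le r_\varepsilon$, then with probability at least $1-Ce^{-\tau}$, for all $|T|\le3Ks$ and all $h=P_Th$ with $\|h\|\le r_\varepsilon$,*
$$\|P_T\bar S\|\le Cm\sigma,\qquad \Big\|P_T\Big\{\Phi(h)-(I-J^{-1}\mathcal I)h-\frac{J^{-1}\bar S}{m}\Big\}\Big\|\le\varepsilon(\|h\|+\sigma).$$

Since $\varepsilon$ is arbitrary, any positive $\gamma$ yields a contraction. This is why no threshold on the signal-to-noise ratio is needed.

**Theorem 1.** *Assume (C1)–(C3). There is $\kappa=\kappa(K,c_0)<1$ such that, with probability at least $1-Ce^{-\tau}$, for every $\theta^{(0)}$ satisfying (C4) and every $i\ge0$,*
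$$d(\theta^{(i)},\theta^*)\le C\kappa^i\,d(\theta^{(0)},\theta^*)+C\sigma .$$
*In particular, for all $i\ge C\log m$,*
$$\sum_k\|\mu_k^{(i)}-\mu_k^*\|^2\le C\,\frac{s\log(ep/s)+\tau}{n}.$$

For $s\asymp s^*$ and bounded $\tau$, this rate is minimax. To see this, reveal the states, fix $\mu_k=3k\sqrt\delta\,e_1$ for $k\ge2$, and let $\mu_1$ vary over the $s^*$-sparse vectors of norm at most $\sqrt\delta$. What remains is a sparse normal means problem with at most $n$ observations. Its classical lower bound is $cs^*\log(ep/s^*)/n$, and by (C3) the hypotheses used to prove that bound fit within the ball. The algorithm therefore does as well, up to a constant, as if the states were observed.

The order of (C2) is also necessary for this rate. For means $\pm\mu$ with $(\delta p/n)^{1/4}\le\|\mu\|\le\sqrt\delta$, the minimax error has order $\sqrt{\delta p/n}/\|\mu\|$ (Zhang and Weinberger, 2022; Karagulyan and Ndaoud, 2024). This is much larger than $\sqrt{p/n}$ when $\|\mu\|\ll\sqrt\delta$.

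We next identify the leading term of the error. Let $h^{(i)}$ be the coordinates of $\theta^{(i)}$, and put $h^\circ=(m\mathcal I)^{-1}\bar S$.

**Theorem 2.** *Assume (C1), (C2) and $s=p$. For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$, depending only on $(K,c_0,\varepsilon)$, such that the following holds when $n\delta\ge C_\varepsilon(p+\tau)$. With probability at least $1-Ce^{-\tau}$, for every $\theta^{(0)}$ satisfying (C4) and every $i\ge C\log m$,*
$$\|h^{(i)}-h^\circ\|\le\varepsilon\sqrt{(p+\tau)/m}.$$

For the stationary chain, $h^\circ$ has mean zero and covariance equal to the Cramér–Rao bound $(m\mathcal I)^{-1}$. By Lemma 1, its mean squared norm has order $p/m$. The remainder is therefore of smaller order whenever $p/(n\delta)\to0$.

## 4 Extension to data-driven initialization

We now take $s=p$ and remove (C4). This section alone uses knowledge of $\delta$ and $c_0$. The first step is the spectral projection of Vempala and Wang (2004), applied to block averages as in Zhang and Weinberger (2022). Let $\varepsilon_0$ be a small constant depending on $(K,c_0)$.

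**Algorithm 2.**

1. Cut the first half of the trajectory into intervals of length $\lceil1/\delta\rceil$, discarding any remainder. Form the matrix whose rows are the averages of $Y_t$ over these intervals. Let $\mathcal U$ be the span of its leading $\min(K,p)$ right singular vectors.
2. Form a grid in which each mean ranges over an $\varepsilon_0\sqrt\delta$-net of the ball of radius $n$ in $\mathcal U$, and $A$ ranges over an $\varepsilon_0\delta$-net of the matrices satisfying (C1).
3. Let $\theta^{(0)}$ maximize the likelihood of the second half over this grid, with a uniform initial law.
4. Run Algorithm 1 on the whole trajectory.

**Theorem 3.** *Assume (C1), (C2), $\max_k\|\mu_k^*\|\le n$ and $n\delta\ge C(p+\tau+\log n)$. With probability at least $1-Ce^{-\tau}$, the value $\theta^{(0)}$ satisfies (C4) after relabeling the states. Hence Theorems 1 and 2 apply to Algorithm 2.*

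The grid has $n^{O(K^2)}$ points, so the running time is polynomial in $n$ and $p$ for fixed $K$.

## 5 Discussion

For Gaussian hidden Markov models, the Baum–Welch algorithm attains the minimax rate down to the smallest order of separation at which that rate is possible, however slowly the chain mixes.

The results have several limits. The noise covariance is known, and the switching probabilities are comparable. We have not tracked how the constants depend on $K$ and $c_0$, and the proofs give poor values. The basin in (C4) does not widen with the separation, as that of Yang et al. (2017) does. Theorem 3 does not cover the sparse regime $p\gg n\delta$. Finally, the bound is optimal for the means and for the joint loss, but we do not claim that it is optimal for $A$ alone.

## Supplement: Proofs

Every initial law has density at most $K/c_0$ with respect to $\pi$. It is therefore enough to prove the probability bounds for the stationary chain, which we continue to time $n+1$.

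### S.1 Auxiliary results

Put $L=\lceil1/\delta\rceil\le2/\delta$. Divide $\{1,\dots,n\}$ into consecutive *cells* of length $L$, the last possibly shorter. A random variable is *local* to an interval $B=\{t_0,\dots,t_1\}$ if it is a function of $Y_B=(Y_t)_{t\in B}$ and $Z_{t_0},\dots,Z_{t_1+1}$. All entries of $A^*$ are at least $c_0\delta$.

**Lemma S.1.** *Let consecutive intervals $B_1,\dots,B_q$ partition $\{1,\dots,n\}$, all but the last having length at least $L$. Let $X_j$ be local to $B_j$.*

*(a) If $EX_j^2\le v$ for all $j$, then $\operatorname{Var}(\sum_jX_j)\le Cqv$.*

*(b) If $EX_j^2e^{2|X_j|}\le v$ for all $j$, then $\log E\exp\sum_j(X_j-EX_j)\le Cqv$.*

*Proof.* Let $g_j$ be the conditional mean of $X_j$ given the first state of $B_j$. Since $\pi_k\ge c$, we have $|g_j|\le C\sqrt v$.

The variables $X_j-g_j$ are martingale differences with variances at most $v$. In case (b), the inequality $e^{2x}\le1+2x+2x^2e^{2|x|}$ and successive conditioning give $E\exp\{2\sum_j(X_j-g_j)\}\le e^{Cqv}$.

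Over $L$ steps, the chain contracts total variation by a factor of at most $(1-c_0\delta)^L\le e^{-c_0}$. The Doob martingale of $\sum_jg_j$, obtained by revealing the first states one at a time, therefore has increments bounded by $C\sqrt v$. Its variance is at most $Cqv$, and Hoeffding's lemma gives $E\exp\{2\sum_j(g_j-Eg_j)\}\le e^{Cqv}$. Both claims follow by Cauchy–Schwarz. ∎

The next bound is standard; see Sethuraman and Varadhan (2005).

**Lemma S.2.** *Suppose the kernels of a finite Markov chain satisfy $P_t(k,\cdot)\ge\alpha\lambda_t(\cdot)$ for probability measures $\lambda_t$. Then a function of the states up to time $t$ and a function of the states from time $t+j$ on have correlation at most $(1-\alpha)^{j/2}$ in absolute value.*

*Proof.* Write $P_t=\alpha\lambda_t+(1-\alpha)P'$. If $f$ is centered at time $t+1$, then
$$\operatorname{Var}(P_tf)\le(1-\alpha)^2E\,P'f^2\le(1-\alpha)E\,P_tf^2=(1-\alpha)\operatorname{Var}f .$$
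Iterate and use the Markov property. ∎

We enlarge $S$ to $V=(R,M,U,U')$, where
$$U_k=\delta\sum_{t\le n}(1\{Z_t=k\}-\pi_k),\qquad U'_k=\delta\sum_{t<n}(1\{Z_t=k\}-\pi_k).$$
Let $V_B$ be the same sums restricted to $t\in B$. It has mean zero. Put
$$\bar V=E[V\mid Y],\qquad H=E\operatorname{Cov}(V\mid Y)/m .$$
The block of $H$ corresponding to $S$ is $J-\mathcal I$.

Let $B$ be a cell and $\|w\|=1$. Given $Z$, the contribution of $R$ to $\langle w,V_B\rangle$ is centered normal with variance at most 2. The other contributions are bounded by $C+N$, where $N$ counts the $t\in B$ with $Z_{t+1}\ne Z_t$. Also $Ee^N\le(1+eK\delta)^L\le C$. Hence
$$E\exp|\langle w,V_B\rangle|\le C.\tag{S.1}$$
For $m\ge1$, Lemma S.1 now gives
$$\|H\|\le C,\qquad \log Ee^{\langle w,V\rangle}\le Cm\|w\|^2\quad\text{for }\|w\|\le1/4.\tag{S.2}$$

**Lemma S.3.** *If $B=\{t_0,\dots,t_1\}$ is a union of any number of consecutive cells, then*
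$$\big\|E[\langle w,V_B\rangle\mid Y_B,Z_{t_0},Z_{t_1+1}]-E[\langle w,V_B\rangle\mid Y_B]\big\|_{L^2}\le C\|w\|.$$

*Proof.* Given $Y_B$, the states form a Markov chain with kernels
$$P_t(k,l)=\frac{A^*_{kl}\beta_t(l)}{\sum_{l'}A^*_{kl'}\beta_t(l')}\ge c_0\delta\,\frac{\beta_t(l)}{\sum_{l'}\beta_t(l')},$$
where $\beta_t(l)$ is the density of $Y_{t+1},\dots,Y_{t_1}$ given $Z_{t+1}=l$. Conditioning also on $Z_{t_0}$ leaves these kernels unchanged.

Consider the contribution of the $j$-th of the $\ell$ cells in $B$. By Lemma S.2 and (S.1), revealing $Z_{t_0}$ changes its conditional mean by at most $Ce^{-cj}\|w\|$ in $L^2$. Then revealing $Z_{t_1+1}$ changes it by at most $Ce^{-c(\ell-j)}\|w\|$. Sum over $j$. ∎

### S.2 Proof of Lemma 1

Put $\alpha_k=(A^*_{kl})_{l\ne k}$ and $W_k=\{\operatorname{diag}(\alpha_k)-\alpha_k\alpha_k^T\}/\delta$. Cauchy–Schwarz gives $W_k\succeq A^*_{kk}\operatorname{diag}(\alpha_k)/\delta$, so $c_0^2I\preceq W_k\preceq I$.

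The summands of $S$ are martingale differences. Hence $J$ is block diagonal, with blocks $\pi_kI_p$ and $(1-1/n)\pi_kW_k$. Since conditional expectation reduces variance, $\mathcal I\preceq J\preceq I$.

For the lower bound, fix a unit vector $h=(u,a)$, and let $E_x$ refer to the parameter with coordinates $xh$ and initial law $\pi$. For each interval of length $2L$, we will construct a function $F$ of the observations in that interval such that
$$|F|\le C,\qquad E[F\langle h,\bar S\rangle]=\frac{d}{dx}E_xF\Big|_{x=0}\ge c .\tag{S.3}$$
Sum these functions over $q=\lfloor n/(2L)\rfloor\ge m/8$ consecutive intervals. Lemma S.1(a) and Cauchy–Schwarz give $(cq)^2\le Cq\,m\,h^T\mathcal Ih$, which proves the lemma.

**Test functions.** Let $\nu_k=\mu^*_k/\sqrt\delta$, and let $\omega_{kl}$ be the shortest vector with $\sin\langle\omega_{kl},\nu_k-\nu_l\rangle=1$. By (C2), $\|\omega_{kl}\|\le C$. Define
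$$\varphi_k(z)=\prod_{l\ne k}\sin^2\langle\omega_{kl},z-\nu_l\rangle,\qquad \varphi_0(z)=\sum_{k=1}^K\varphi_k(z)\sin\langle u_k,z-\nu_k\rangle .$$
For $1\le k,l\le K$,
$$\varphi_k(\nu_l)=1\{k=l\},\qquad\nabla\varphi_k(\nu_l)=0,\qquad\varphi_0(\nu_l)=0,\qquad\nabla\varphi_0(\nu_l)=u_l .$$
Each of these functions is a trigonometric polynomial whose number of terms, coefficients and frequencies are bounded by $C$.

Let $0<\eta\le\eta'\le1$ be constants to be chosen, and put $L_1=\lceil\eta/\delta\rceil$ and $L_2=\lceil\eta'/\delta\rceil$. Let $X_t$ be the average of $Y/\sqrt\delta$ over the *window* $\{t,\dots,t+L_1-1\}$. The state changes within a window with probability at most $K\eta$.

Given $Z$, the vector $X_t$ is normal with covariance $I_p/(\delta L_1)$. For such a trigonometric polynomial $\varphi$, form $\varphi^\sharp$ by multiplying the coefficient of each frequency $\omega$ by $\exp\{\|\omega\|^2/(2\delta L_1)\}$. Then $|\varphi^\sharp|\le Ce^{C/\eta}$, and under every parameter $\theta$,
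$$E_\theta[\varphi^\sharp(X_t)\mid Z]=\varphi(E_\theta[X_t\mid Z]).\tag{S.4}$$

We also need a matrix inequality. Let $A$ satisfy (C1), let $\Gamma$ have zero row sums, and let $\Gamma_{kl}$ be its largest off-diagonal entry in absolute value. For $j<L_2$, the entries of $A^j-I$ and $(A^*)^j-I$ are at most $K\eta'$ in absolute value. We can therefore fix $\eta'$ so small that
$$\Big|\sum_{j=0}^{L_2-1}\big(A^j\Gamma(A^*)^{L_2-1-j}\big)_{kl}\Big|\ge\frac{L_2}2|\Gamma_{kl}|\ge\frac{\eta'}{2\delta}|\Gamma_{kl}|.\tag{S.5}$$

**The derivative.** Suppose the interval starts at $t$. With $f_x=E_x[F\mid Z]$, the derivative in (S.3) equals
$$E[\partial_xf_x|_{x=0}]+E[f_0\langle a,M\rangle].$$
For both choices of $F$ below, (S.4) bounds $f_0$ and $\partial_xf_x$ by constants independent of $\eta$. By Lemma S.2 and (S.1), any function $g$ of the states in the interval satisfies $|E[g\langle a,M\rangle]|\le C\|g\|_{L^2}$. Thus we may evaluate $f_0$ and $\partial_xf_x$ as if each window stayed in its first state, at a cost of at most $C\sqrt\eta$.

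If $\|u\|^2\ge1/2$, take $F=\varphi_0^\sharp(X_t)$. The two quantities become $0$ and $\|u_{Z_t}\|^2$. The derivative is at least $\sum_k\pi_k\|u_k\|^2-C\sqrt\eta$.

Otherwise $\|a\|^2\ge1/2$. The off-diagonal part of row $k$ of $\Gamma=dA/dx|_{x=0}$ is $\delta W_ka_k$, so the largest off-diagonal entry satisfies $|\Gamma_{kl}|\ge c\delta$. Take
$$F=\pm\,\varphi_k^\sharp(X_t)\big\{\varphi_l^\sharp(X_{t+L_2})-((A^*)^{L_2})_{kl}\big\}.\tag{S.6}$$
The two windows are disjoint, so (S.4) applies to each factor. The two quantities become
$$\pm1\{Z_t=k\}\big(1\{Z_{t+L_2}=l\}-((A^*)^{L_2})_{kl}\big)\qquad\text{and}\qquad0 .$$
Up to $C\sqrt\eta$, the derivative is therefore $\pm\pi_k\,d(A^{L_2})_{kl}/dx$. By (S.5), the latter is at least $c$ for one choice of sign.

Fixing $\eta$ small enough proves (S.3). ∎

### S.3 Proof of Lemma 2

Let $\tilde E[\,\cdot\mid Y]$ be the posterior expectation under $\theta^*$ with a uniform initial law. It reweights $E[\,\cdot\mid Y]$ by a factor proportional to $1/\pi_{Z_1}$, so $\tilde E[f\mid Y]\le CE[f\mid Y]$ for $f\ge0$. Define the smooth convex function
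$$G(w)=\log\tilde E[e^{\langle w,V\rangle}\mid Y].$$

**Step 1: expansion at one point.** We claim that for each $\varepsilon_1>0$ there is $r>0$ such that, for $m\ge1/r$, $\|w\|\le r$ and $x>0$,
$$P\Big(\big|G(w)-\langle w,\bar V\rangle-\tfrac m2w^THw\big|>\varepsilon_1(m\|w\|^2+x)\Big)\le Ce^{-x}.\tag{S.7}$$

Fix a large integer $\ell$, and put $\lambda=\sqrt\ell$ and $\rho=\|w\|$. Group the cells into blocks $B_1,\dots,B_q$ of $\ell$ cells each, the last possibly smaller. For $m\ge\ell$ we have $q\le2m/\ell$. In this step, $C_\ell$ may depend on $\ell$ while $C$ does not, and $\rho$ is small in terms of $\ell$.

Let $\mathcal B$ be generated by $Y$, the first state of every block, and $Z_{n+1}$. With $\xi_j=\langle w,V_{B_j}\rangle$, define
$$D_j=E[\xi_j\mid\mathcal B]-E[\xi_j\mid Y_{B_j}],\qquad\zeta_j=\xi_j-E[\xi_j\mid\mathcal B],\qquad Q_j=\log E[e^{\zeta_j}\mid\mathcal B].$$
Put $D=\sum_jD_j$ and $Q=\sum_jQ_j$.

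Given $\mathcal B$, the blocks are independent, and the law of each depends only on its observations and its two boundary states. Hence $D_j$ and $Q_j$ are local to $B_j$. Since $Z_1$ is $\mathcal B$-measurable,
$$G(w)-\langle w,\bar V\rangle-EQ=\log\tilde E[e^\Xi\mid Y],\qquad\Xi=D-E[D\mid Y]+Q-EQ .\tag{S.8}$$

By (S.1) and Jensen's inequality, $D_j$ and $\zeta_j$ have sub-exponential norms at most $C\ell\rho$. Moreover $ED_j=0$, and Lemma S.3 gives $ED_j^2\le C\rho^2$. Therefore
$$E(3\lambda D_j)^2e^{6\lambda|D_j|}\le C\ell\rho^2+C_\ell\rho^3 .$$

Next write $Q_j=\log(1+y_j)$, where $y_j=E[e^{\zeta_j}-1-\zeta_j\mid\mathcal B]\ge0$. Taylor's formula gives $\|y_j\|_{L^4}\le C_\ell\rho^2$ and $|Ey_j-E\zeta_j^2/2|\le C_\ell\rho^3$. We also have $y_j-y_j^2/2\le Q_j\le y_j$ and $Ee^{12\lambda Q_j}\le Ee^{12\lambda\zeta_j}\le2$. It follows that
$$E(3\lambda Q_j)^2e^{6\lambda Q_j}\le C_\ell\rho^4,\qquad|EQ_j-E\zeta_j^2/2|\le C_\ell\rho^3 .$$

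Lemma S.1(b) now bounds both $Ee^{\pm3\lambda D}$ and $Ee^{\pm3\lambda(Q-EQ)}$ by $e^{Cq\ell\rho^2}\le e^{Cm\rho^2}$. By Jensen's inequality, the same bound holds with $E[D\mid Y]$ in place of $D$. The maps $z\mapsto z^{\pm\lambda}$ are convex, so Jensen's and Hölder's inequalities give
$$E\exp\{\pm\lambda\log\tilde E[e^\Xi\mid Y]\}\le CEe^{\pm\lambda\Xi}\le Ce^{Cm\rho^2}.$$
With probability at least $1-Ce^{-x}$, the left side of (S.8) is thus at most $(Cm\rho^2+x)/\sqrt\ell$ in absolute value.

Finally, the law of total variance gives
$$m\,w^THw=\sum_jE\zeta_j^2+E\operatorname{Var}(D\mid Y).$$
The last term is at most $\operatorname{Var}D\le Cq\rho^2$ by Lemma S.1(a). Hence
$$\big|EQ-\tf m2w^THw\big|\le Cm\rho^2/\ell+C_\ell m\rho^3 .$$
Choosing first $\ell$ and then $r$ proves (S.7).

**Step 2: from values to gradients.** Let $g$ be a differentiable convex function on a Euclidean space, and let $g_0$ be a convex quadratic whose Hessian has norm at most $C$. Let $\eta\le1/4$. Suppose that $|g-g_0|\le\eta\rho^2$ on an $\eta\rho$-net of the ball of radius $3\rho$ about the origin. We claim that
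$$\|\nabla g(w)-\nabla g_0(w)\|\le C\sqrt\eta\,\rho\qquad\text{for }\|w\|\le\rho.\tag{S.9}$$

Put $b=\sqrt\eta\,\rho$, so that $\eta\rho\le b/2$. Let $\tilde g$ be $g$ minus the tangent plane of $g_0$ at $w$. At the net points within distance $2b$ of $w$, we have $|\tilde g|\le Cb^2$.

For each unit vector $e$, one such point $z$ lies within $b/2$ of $w+\frac32be$, and so $\langle z-w,e\rangle\ge b$. The convex hull of these points therefore contains the ball of radius $b$ about $w$, and $\tilde g\le Cb^2$ on that ball.

Taking a net point $z$ within $b/2$ of $w$ gives $\tilde g(w)\ge2\tilde g(z)-\tilde g(2z-w)\ge-Cb^2$. Thus, for every unit vector $e$,
$$b\langle\nabla\tilde g(w),e\rangle\le\tilde g(w+be)-\tilde g(w)\le Cb^2,$$
which is (S.9).

**Step 3: uniformity.** We may take $|T|=\min(p,3Ks)$. There are at most $(ep/s)^{3Ks}$ such sets, and the range of each $P_T$ has dimension at most $Cs$.

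By Jensen's inequality, the moment generating function bound in (S.2) holds for $\bar V$. A Chernoff bound with $\|w\|=\sigma$, and a union bound over $1/2$-nets of the unit spheres, give
$$\max_T\|P_T\bar V\|\le Cm\sigma\tag{S.10}$$
with probability at least $1-Ce^{-\tau}$.

Fix $\eta\le1/4$, put $\varepsilon_1=c\eta/\log(1/\eta)$, and take $r$ from Step 1. For each $T$ and each radius $\rho_j=2^j\sigma\le r/3$, $j\ge0$, choose an $\eta\rho_j$-net of the ball of radius $3\rho_j$ in the range of $P_T$. It can be chosen with at most $(7/\eta)^{Cs}$ points. Apply (S.7) at these points with
$$x=C\log(1/\eta)\,m\sigma^2+j .$$
The total failure probability is at most $Ce^{-\tau}$. Since $m\rho_j^2=4^jm\sigma^2\ge j$, the error at each net point is at most $\eta m\rho_j^2$.

Now use (S.9) on the range of $P_T$, with $g(w)=\{G(w)-\langle w,\bar V\rangle\}/m$, $g_0(w)=w^THw/2$, and the smallest $\rho_j\ge\|w\|$. If $\sigma\le r/9$, we obtain, for all $T$ and all $w=P_Tw$ with $\|w\|\le r/9$,
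$$\|P_T\{\nabla G(w)-\bar V-mHw\}\|\le C\sqrt\eta\,m(\|w\|+\sigma).\tag{S.11}$$
The requirement $m\ge1/r$ holds for small $\sigma$, because $m\sigma^2\ge1$.

**Step 4: the Baum–Welch map.** Let $\Delta_k=((A_{kl}-A^*_{kl})/\delta)_{l\ne k}$. The definition of $a$ and (C1) give
$$a_k=W_k^{-1}\Delta_k+O(\|\Delta_k\|^2),$$
uniformly in $\delta$. In particular, $\|h\|\asymp d(\theta,\theta^*)$ whenever either is below a small constant.

Up to a term that does not depend on $(Z,Y)$, the complete-data log-likelihood ratio of $\theta$ to $\theta^*$ equals $\langle w,V\rangle$. Here $w=(h,b,b')$, with
$$b_k=-\frac{\|u_k\|^2}2,\qquad b_k'=\frac1\delta\sum_{l=1}^KA^*_{kl}\log\frac{A_{kl}}{A^*_{kl}} .$$
Both are $O(\|h\|^2)$; for $b'$, bound the Kullback–Leibler divergence by the $\chi^2$ divergence. The posterior mean of $V$ under $\theta$ is therefore
$$(R^+,M^+,U^+,U'^+)=\nabla G(w).$$
The untruncated M-step is exactly
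$$u_k^+=\frac{R_k^+}{m\pi_k+U_k^+},\qquad\Delta_k^+=\frac{(M_{kl}^+)_{l\ne k}}{m(1-1/n)\pi_k+U_k'^+}.$$

By (S.2), (S.10) and (S.11), $\|P_T\nabla G(w)\|\le Cm(\|h\|+\sigma)$. Expanding the denominators and using the blocks of $J$ gives
$$P_T\Phi(h)=J^{-1}P_T(R^+,M^+)/m+O\{(\|h\|+\sigma)^2\}.$$
The $S$-part of $Hw$ is $(J-\mathcal I)h+O(\|h\|^2)$, and $J$ commutes with $P_T$. Substituting (S.11), and choosing first $\eta$ and then $r_\varepsilon$ small, proves the lemma. ∎

### S.4 Proofs of Theorems 1 and 2

**Theorem 1.** Work on the event of Lemma 2 with $\varepsilon=\gamma^{3/2}/4$, and suppose $\|h^{(i)}\|\le r_\varepsilon$. Let $T$ consist of the supports of all $\mu_k^*$ and $\mu_k^{(i)}$, together with the indices kept by the next truncation. Then $|T|\le3Ks$. Since $P_T$ is an orthogonal projection for $\|\cdot\|_J$, Lemmas 1 and 2 give
$$\|P_T\Phi(h^{(i)})\|_J\le(1-3\gamma/4)\|h^{(i)}\|_J+C\sigma .$$

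Suppose $s<p$, and let $v$ be the untruncated update of $\mu_k$. At least $s-s^*$ kept entries lie outside the support of $\mu_k^*$. Each of them is at least as large in absolute value as every discarded entry. The discarded entries within that support therefore have total squared norm at most $\frac{s^*}{s-s^*}\|(v-\mu_k^*)_T\|^2$. By (C3),
$$\|\mathcal H_s(v)-\mu_k^*\|\le\Big(1+\sqrt{\frac{s^*}{s-s^*}}\Big)\|(v-\mu_k^*)_T\|\le(1+\gamma/4)\|(v-\mu_k^*)_T\| .$$
For $s=p$ there is no truncation. In either case,
$$\|h^{(i+1)}\|_J\le(1-\gamma/2)\|h^{(i)}\|_J+C\sigma .$$
For small $r_0$ and large $C_0$, induction keeps every iterate in the ball of radius $r_\varepsilon$. Solving the recursion proves the theorem with $\kappa=1-\gamma/2$. ∎

**Theorem 2.** By Theorem 1, $\|h^{(i)}\|\le C\sigma$ after $C\log m$ iterations. Lemmas 1 and 2 give $\|h^\circ\|\le C\sigma$. The vector $h^\circ$ is the fixed point of the affine map in Lemma 2. Applying that lemma with accuracy $\varepsilon'$ and $T=\{1,\dots,p\}$, we obtain from then on
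$$\|h^{(i+1)}-h^\circ\|_J\le(1-\gamma)\|h^{(i)}-h^\circ\|_J+C\varepsilon'\sigma .$$
After $C\log m$ further iterations, $\|h^{(i)}-h^\circ\|\le C(\varepsilon'+1/m)\sigma$. Take $\varepsilon'=c\varepsilon$ and $C_\varepsilon$ large. ∎

### S.5 Proof of Theorem 3

**Step 1: the grid contains a point near $\theta^*$.** Let $q\asymp m$ be the number of intervals in Algorithm 2. Divide their matrix of averages by $\sqrt\delta$, and write the result as $X=\Theta+N$. Here $\Theta$ depends only on $Z$ and has rank at most $K$. The matrix $N$ is independent of $Z$, with independent centered normal entries of a common variance at most one.

Each interval is spent entirely in state $k$ with probability $\pi_k(A^*_{kk})^{L-1}\ge c$. By Lemma S.1(b), with probability at least $1-Ce^{-cm}$, at least $cq$ rows of $\Theta$ equal $\nu_k^T$ for every $k$.

Let $\Pi$ project onto the column space of $\Theta$. Then
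$$X^TX=(\Pi X)^T(\Pi X)+N^T(I-\Pi)N .$$
We use the following bound (Davidson and Szarek, 2001). For $q_1\ge q_2$, the singular values of a $q_1\times q_2$ standard Gaussian matrix lie within $\sqrt{q_2}+x$ of $\sqrt{q_1}$, with probability at least $1-2e^{-x^2/2}$. Hence, with probability at least $1-Ce^{-\tau}$, we have $\|\Pi N\|\le C\sqrt{p+\tau}$, and $N^T(I-\Pi)N$ is within $b=C\sqrt{q(p+\tau)}$ of a multiple of the identity.

Let $P^\perp$ project onto $\mathcal U^\perp$. Since $\Pi X$ has rank at most $K$, Weyl's inequality gives $\|\Pi XP^\perp\|^2\le2b$. Therefore
$$cq\|P^\perp\nu_k\|^2\le\|\Theta P^\perp\|^2\le Cb .$$
If $m\ge C\varepsilon_0^{-4}(p+\tau)$, the grid thus contains a point $\theta'$ with $d(\theta',\theta^*)\le C\varepsilon_0$.

We now condition on the first half, which fixes the grid. At the cost of a factor $K$ in probabilities, we may assume that the second half starts from the uniform law. Write $\mathcal L$ for its likelihood.

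**Step 2: distant points have low likelihood.** Let $\theta$ be a grid point with $d(\theta,\theta^*)>r_0$ under every relabeling, and put $\tilde\nu_l=\mu_l/\sqrt\delta$. We construct a bounded statistic on $2L$ observations whose stationary means under $\theta$ and $\theta^*$ differ by at least $c$. Let $r_1<\sqrt{c_0}/2$ be a small constant.

Suppose first that some $\nu_k$ is farther than $r_1$ from all the $\tilde\nu_l$. Let
$$\varphi(z)=\prod_l\sin^2\langle\omega_l,z-\tilde\nu_l\rangle,$$
where $\omega_l$ is the shortest vector with $\sin\langle\omega_l,\nu_k-\tilde\nu_l\rangle=1$. By (S.4), the mean of $\varphi^\sharp(X_t)$ is at most $K\eta$ under $\theta$ and at least $\pi_k-K\eta$ under $\theta^*$.

Otherwise, (C2) lets us relabel so that $\|\tilde\nu_k-\nu_k\|\le r_1$ for all $k$. For small $r_1$, the largest off-diagonal entry of $\Gamma=A-A^*$ then satisfies $|\Gamma_{kl}|\ge cr_0\delta$. The statistic (S.6) has mean $O(\eta)$ under $\theta^*$. Under $\theta$, whose stationary law $\tilde\pi$ satisfies $\tilde\pi_k\ge c_0/K$, its mean is
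$$\pm\tilde\pi_k\big(A^{L_2}-(A^*)^{L_2}\big)_{kl}+O(r_1+\eta).$$
By telescoping and (S.5), the first term is at least $cr_0$ in absolute value. Small constants $r_1$ and $\eta$ therefore give the required gap in both cases.

Lemma S.1(b) applies under both parameters, since both satisfy (C1). Averaging the statistic over disjoint intervals gives a test of $\theta^*$ against $\theta$ whose two error probabilities are at most $Ce^{-2c_1m}$. Here $c_1>0$ does not depend on $\varepsilon_0$. Changing measure on the acceptance region gives
$$P\{\mathcal L(\theta)\ge e^{-c_1m}\mathcal L(\theta^*)\}\le Ce^{-c_1m}.$$

**Step 3: the nearby point has high likelihood.** By Step 4 of Section S.3, the complete-data log-likelihood ratio for $\theta'$ is $\langle w,V\rangle+O(\varepsilon_0^2m)$, with $\|w\|\le C\varepsilon_0$. Jensen's inequality and (S.2) give
$$E\{\mathcal L(\theta^*)/\mathcal L(\theta')\}\le Ce^{C\varepsilon_0^2m}.$$
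For small $\varepsilon_0$, Markov's inequality shows that $\mathcal L(\theta')>e^{-c_1m}\mathcal L(\theta^*)$ with probability at least $1-Ce^{-c_1m/2}$.

The grid has at most $Cn^C$ points, and $m\ge C(\tau+\log n)$. A union bound in Step 2 therefore shows that, with probability at least $1-Ce^{-\tau}$, no distant point maximizes the likelihood. Theorems 1 and 2 are uniform over starting values, so they apply to this one. ∎
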